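# Extracting $|V_{ub}|$ from the inclusive charmless semileptonic branching ratio and the mean and variance of the neutrino energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the inclusive charmless semileptonic width of the $B$ meson through the mean and the variance of its neutrino energy spectrum. The relation contains the square of the $b$ quark mass instead of its fifth power. The kinetic energy parameter cancels to all orders in $\alpha_s$, and leading weak annihilation cancels as well. The first three QCD corrections are $+4.1\%$, $+0.5\%$ and $-0.2\%$. We estimate the theoretical uncertainty of the width at $1.0\%$, or $0.5\%$ in $|V_{ub}|$, compared with $2.7\%$ for the best existing prediction, which omits weak annihilation. The relation agrees with $D^0$, $D^+$ and $D_s$ data. Its use for $|V_{ub}|$ requires a measurement of the two neutrino moments.

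---

Experiments now observe the decay $B\to X_u\ell\nu$ ($\ell=e$ or $\mu$) over most of its phase space. For charged lepton energies above 1 GeV, Belle finds [1]

$$\Delta Br(B\to X_u\ell\nu)=(1.59\pm0.07\pm0.16)\times10^{-3},\tag{1}$$

and Belle II has reported a measurement covering about 87% of the rate [2]. In these analyses the second $B$ meson is reconstructed, so the neutrino momentum is available event by event.

To turn a branching ratio into $|V_{ub}|$, one needs the width. Jin [3] obtained $\Gamma=(76\pm16)|V_{ub}|^2\ {\rm ps}^{-1}$ from a $b$ quark distribution function, with an error dominated by the quark mass and the renormalization scale. In the heavy quark expansion [4], the second [5] and third [6,7] order corrections have since been calculated. The most precise prediction, by Chen, Chen, Guan and Ma [7], is equivalent to

$$\Gamma(B\to X_u\ell\nu)=(68.0\pm1.2\pm1.4\pm0.3)\,|V_{ub}|^2\ {\rm ps}^{-1}.\tag{2}$$

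The errors come from the quark mass, the scale and the $1/m_b^2$ terms, and add up to 2.7%. The same two sources thus still dominate. The series behind Eq. (2), $1-0.027+0.025+0.022$, hardly decreases from term to term. Equation (2) also omits the $1/m_b^3$ terms. Among them is weak annihilation [8], which may reach 2% of the width [9,10].

In this work we reduce all three uncertainties together, by using two numbers that can be measured on the same events as the branching ratio.

Several ideas and inputs come from earlier work. Bauer and Trott [11] designed moments of $b\to c$ spectra that suppress unwanted parameters. Jin [12] proposed a weighted $b\to u$ rate that is normalized at leading twist. The closest studies are those of Gambino and Kamenik [10], who used electron energy moments of $D$ decays to constrain weak annihilation, and of Shao et al. [13], who fitted hadronic parameters and CKM elements to such moments. The expansions of the individual moments are taken from Refs. [7,10,13,14]. What is new is the relation (7) below, its perturbative series, and its test.

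We work in the heavy quark expansion, with the usual assumption of quark-hadron duality for fully integrated quantities. The lepton and $u$ quark masses are neglected. Let $E$ be the neutrino energy in the $B$ rest frame, $m$ the pole mass, $y=2E/m$, and $a=\alpha_s/\pi$. The antineutrino in $b\to u\ell^-\bar\nu$ occupies the same place in the four-fermion operator as the positron in $c\to d\,e^+\nu$. Results for the electron energy in charm decay therefore apply to $E$. For $N=0,1,2$,

$$M_N\equiv\int E^N d\Gamma=\frac{G_F^2|V_{ub}|^2}{192\pi^3}\,t_N\,m^{5+N}\left[P_N(a)\Big(1+p_N\frac{\mu_\pi^2}{m^2}\Big)+g_N\frac{\mu_G^2}{m^2}+\frac{d_N\rho_D^3+s_N\rho_{LS}^3+w_N\tau_0}{m^3}+\dots\right].\tag{3}$$

Here $P_N=1+O(a)$ describes free quark decay. The parameters $\mu_\pi^2$, $\mu_G^2$, $\rho_D^3$ and $\rho_{LS}^3$ are the kinetic, chromomagnetic, Darwin and spin-orbit matrix elements, and $\tau_0$ is the weak annihilation matrix element. The tree-level coefficients are as follows [13,14].

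| $N$ | $t_N$ | $p_N$ | $g_N$ | $d_N$ | $s_N$ | $w_N$ |
|---|---|---|---|---|---|---|
| 0 | $1$ | $-1/2$ | $-3/2$ | $15/2$ | $3/2$ | $1$ |
| 1 | $3/10$ | $0$ | $-5/3$ | $154/9$ | $8/3$ | $5/3$ |
| 2 | $1/10$ | $5/6$ | $-11/6$ | $181/6$ | $25/6$ | $5/2$ |

We define $\mu_G^2$ with spatial derivatives. The table follows from the formulas of Refs. [13,14] by the substitution $\mu_G^2\to\mu_G^2-(\rho_D^3+\rho_{LS}^3)/m$.

Two of the columns are fixed by kinematics. By reparametrization invariance [15], the coefficient of $\mu_\pi^2$ is obtained at every order in $\alpha_s$ by letting the free quark move with mean square velocity $\beta^2=\mu_\pi^2/m^2$. Time dilation and the Doppler shift multiply $M_N$ by

$$\gamma^{N-1}\int_{-1}^{1}\frac{d\cos\theta}{2}(1+\beta\cos\theta)^N=1+\frac{(N-1)(N+3)}{6}\beta^2+O(\beta^4).\tag{4}$$

Hence $p_N$ in Eq. (3) receives no radiative correction. In weak annihilation the lepton pair carries off the whole quark momentum, so $E=m/2$ and $w_N=2^{-N}/t_N$. This holds whether the light quark belongs to the valence or to the sea.

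Now consider the product $M_0^{k_0}M_1^{k_1}M_2^{k_2}$. We require it to be proportional to $|V_{ub}|^2$ and to have no term linear in $\mu_\pi^2$ or $\tau_0$:

$$k_0+k_1+k_2=1,\qquad -\tfrac12k_0+\tfrac56k_2=0,\qquad k_0+\tfrac53k_1+\tfrac52k_2=0 .\tag{5}$$

The unique solution is $(k_0,k_1,k_2)=(10,-15,6)$. For this solution the table gives

$$\sum k_N(5+N)=2,\qquad \sum k_Ng_N=-1,\qquad \sum k_Nd_N=-\tfrac23,\qquad \sum k_Ns_N=0,\tag{6}$$

and $\prod t_N^{k_N}=10^9/3^{15}$. Let $\bar E=M_1/M_0$ be the mean neutrino energy and $\sigma^2=M_2/M_0-\bar E^2$ its variance. The product equals $\Gamma\,(\bar E^2+\sigma^2)^6/\bar E^{15}$, and we arrive at our main result:

$$\Gamma(B\to X_u\ell\nu)=\frac{G_F^2|V_{ub}|^2A_{\rm ew}}{192\pi^3}\;\frac{10^9}{3^{15}}\;\frac{\bar E^3}{(1+\sigma^2/\bar E^2)^6}\;X,\tag{7}$$

$$X=\bar m^2\,C(a)-\mu_G^2-\frac{2\rho_D^3}{3m}+O\!\left(\alpha_s\mu_G^2,\ \frac{\alpha_s\Lambda_{\rm QCD}^3}{m},\ \frac{\Lambda_{\rm QCD}^4}{m^2}\right).\tag{8}$$

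Here $\bar m$ is the $\overline{\rm MS}$ mass at its own scale, $\bar m^2C=m^2P_0^{10}P_1^{-15}P_2^{6}$, and $A_{\rm ew}$ is the electroweak factor. The spin-orbit term has cancelled without being required to. The logarithm in the Darwin coefficient, which compensates the scale dependence of $\tau_0$, has cancelled together with $\tau_0$.

The simple form of Eq. (8) can be understood from the spectrum. A small change in $d\Gamma$ enters the product with the weight

$$w(y)=10-25y+15y^2=5(1-y)(2-3y).\tag{9}$$

At tree level and through order $1/m^2$, the spectrum consists of a term $(m^2-\mu_G^2)\,y^2$, a term proportional to $y^3$, and a term proportional to $\delta(1-y)$ [4]. Since $\int_0^1w\,y^3dy=0$ and $w(1)=0$, only the first survives.

We next calculate $C$ through third order, with three massless flavors. No freedom is left in the exponents to adjust this series. Write

$$\bar m^2C=(m^5P_0)^{2/5}\,e^{U},\qquad U=\tfrac{48}{5}\ln P_0-15\ln P_1+6\ln P_2=u_1a(m)+u_2a^2(m)+u_3a^3(m)+\dots\tag{10}$$

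Through second order in $a(m)$, the inputs are [5,13]

$$\begin{aligned}P_0&=1+\left(\tfrac{25}{6}-\tfrac{2\pi^2}{3}\right)a-23.4181\,a^2,\\ P_1&=1+\left(\tfrac{1093}{270}-\tfrac{2\pi^2}{3}\right)a-25.6692\,a^2,\\ P_2&=1+\left(\tfrac{4243}{1080}-\tfrac{2\pi^2}{3}\right)a-27.7835\,a^2 .\end{aligned}\tag{11}$$

They give $u_1=-1.0978$ and $u_2=-7.443$. The closed heavy quark loop, which adds $-0.0243a^2$ to $P_0$, is left out here so as to match Eq. (12). It is restored in Eq. (14).

The third-order moments are published in the $1S$ scheme, whose orders are counted by a parameter $\epsilon$ [16]. For $\mu=m_{1S}=1.55$ GeV and $\alpha_s=0.338$, Ref. [7] gives, up to a common factor and in powers of GeV,

$$\begin{aligned}M_0&=8.9466-1.1871\epsilon-0.4440\epsilon^2-0.0609\epsilon^3,\\ M_1&=4.1602-0.4994\epsilon-0.1307\epsilon^2+0.0861\epsilon^3,\\ M_2&=2.1494-0.2311\epsilon-0.02498\epsilon^2+0.1107\epsilon^3 .\end{aligned}\tag{12}$$

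Because $\tfrac{48}{5}\cdot5-15\cdot6+6\cdot7=0$, the powers of the mass cancel in $U$. We can therefore read $U$ from Eq. (12) without undoing the change of mass scheme. Normalizing each line to its first term and expanding the logarithms gives

$$U=-0.1183\,\epsilon-0.0860\,\epsilon^2-0.0822\,\epsilon^3 .\tag{13}$$

With $a_0=0.338/\pi$, the first two terms yield $u_1=-1.099$ and $u_2=-7.43$, which agree with the values above within rounding.

The pole mass still appears in the argument of the coupling. With $m=m_{1S}(1+\epsilon\delta+\dots)$ and $\delta=2\alpha_s^2/9$, the coefficient of $\epsilon^3$ is $u_3a_0^3-\tfrac92\delta\,u_1a_0^2$. It follows that $u_3=-67.2$.

For the other factor in Eq. (10) we need the width and the mass relation [13,17]:

$$P_0=1-2.41307\,a(m)-23.4424\,a^2(m)-333.4\,a^3(m),\tag{14}$$

$$m/\bar m=1+\tfrac43a+10.3193\,a^2+116.30\,a^3 .\tag{15}$$

From here on, $a=a(\bar m)$ is the three-flavor coupling. The last coefficient in Eq. (14) is the value $-10.7295\pi^3$ of Ref. [13], plus $-0.7$ from decoupling the heavy flavor in $\alpha_s$. Using $a(m)=a-6a^3+\dots$, we find

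$$\ln\frac{m^5P_0}{\bar m^5}=4.2536\,a+20.798\,a^2+136.5\,a^3,\qquad U=-1.0978\,a-7.443\,a^2-60.6\,a^3 .\tag{16}$$

The two series cancel to a large extent in Eq. (10), which gives $\ln C=0.6036a+0.876a^2-6.0a^3$. Thus

$$C=1+\Big(\frac{431}{60}-\frac{2\pi^2}{3}\Big)a+1.06\,a^2-(5.4\pm1.0)\,a^3 .\tag{17}$$

The error of the last coefficient allows for the rounding in Eq. (12) and for the treatment of heavy quark loops.

The small coefficients are in line with the operator content of Eq. (8). The pole mass ambiguity is absent, there is no kinetic term, and little remains at dimension six. These are the sources of the leading infrared growth of the series for the width.

To change the scale, we substitute $a\to a+\tfrac94La^2+(\tfrac{81}{16}L^2+4L)a^3$, with $L=\ln(\mu^2/\bar m^2)$. For the $b$ quark and $\alpha_s(M_Z)=0.118$ this gives:

| $\mu$ | $a(\mu)$ | successive orders | $C$ |
|---|---|---|---|
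| $\bar m/2$ | 0.0920 | $1+0.0555-0.0070-0.0074$ | 1.041 |
| $\bar m$ | 0.0687 | $1+0.0415+0.0050-0.0018$ | 1.045 |
| $2\bar m$ | 0.0553 | $1+0.0334+0.0090+0.0018$ | 1.044 |

At this accuracy $A_{\rm ew}$ is needed beyond its leading logarithm. The $O(\alpha)$ correction is a sum of three dipole terms, weighted by the charge products $Q_bQ_u$, $Q_bQ_\ell$ and $-Q_uQ_\ell=2/3$. After a Fierz transformation, the $u$ quark and the charged lepton are produced symmetrically by a scalar current of invariant mass squared $s=m^2(1-y)$. The first two dipoles therefore add up to the one-loop QCD correction with $C_F\alpha_s\to Q_b^2\alpha$.

The third dipole is the correction to the decay of a scalar, $(\alpha/\pi)[\tfrac{17}{4}+\tfrac32\ln(\mu^2/s)]$ [18]. It must be combined with the squared Wilson coefficient $1+(\alpha/\pi)[\ln(M_Z^2/\mu^2)-\tfrac{11}{6}]$ [19]. In the scheme of that coefficient, the $d$-dimensional Dirac algebra multiplying the ultraviolet pole gives $8+2d$ in place of the scalar value $d^2$. This adds $\tfrac32$ to $\tfrac{17}4$. The combined factor on the spectrum is then $1+(\alpha/\pi)[\ln(M_Z^2/s)+2]$.

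The average of $w(y)\ln(1-y)$ over the Born spectrum $12y^2(1-y)$ is $-17/60$. Hence

$$A_{\rm ew}=1+\frac{\alpha}{\pi}\left[\ln\frac{M_Z^2}{m^2}+2+\frac{17}{60}+\frac{0.604}{12}\right]=1.020\pm0.002,\tag{18}$$

where the error is our estimate of the higher orders.

Before applying Eq. (7) to the $B$ meson, we test it on charm, where every neglected term is much larger. We use the branching ratios and rest-frame electron moments extracted in Ref. [13] from CLEO and BESIII data, and the lifetimes of Ref. [20]. We replace $|V_{ub}|^2$ by $|V_{cs}|^2+|V_{cd}|^2=0.998$, take $A_{\rm ew}\simeq1.02$, and solve Eq. (7) for $X$. The errors of the three inputs are treated as independent.

| | $\Gamma$ (ps$^{-1}$) | $\bar E$ (GeV) | $\sigma^2$ (GeV$^2$) | $X$ (GeV$^2$) |
|---|---|---|---|---|
| $D^0$ | 0.155(4) | 0.462(5) | 0.0287(12) | 1.36(8) |
| $D^+$ | 0.155(3) | 0.455(4) | 0.0291(11) | 1.47(8) |
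| $D_s$ | 0.126(3) | 0.439(5) | 0.0297(13) | 1.43(10) |

Valence annihilation is Cabibbo favored only for the $D_s$. Its width is $0.81\pm0.02$ times that of the nonstrange mesons, whereas the corresponding ratio for $X$ is $1.01\pm0.08$.

The absolute value can also be checked. We take $\bar m_c=1.273$ GeV [20] and $\alpha_s(\bar m_c)=0.387$, so that $C=1.08$. Fits to $b\to c$ decays give $\mu_G^2(m_b)=0.29\pm0.05\ {\rm GeV}^2$ [21], which evolves to $0.35\ {\rm GeV}^2$ at the charm scale.

The same fits give $\rho_D^3\simeq0.18\ {\rm GeV}^3$ with a 1 GeV cutoff. That value contains a perturbative part of similar size, which in our scheme belongs to $C$. We therefore use $\rho_D^3=0\pm0.2\ {\rm GeV}^3$.

Finally, the strange quark mass enters the bracket of Eq. (3) with coefficients $(-8,-10,-12)\,m_s^2/m^2$ [13]. It adds $-2m_s^2\simeq-0.02\ {\rm GeV}^2$ to $X$. The comparison is

$$X_{\rm theory}=1.38\pm0.16\ {\rm GeV}^2,\qquad X_{\rm data}=1.42\pm0.05\ {\rm GeV}^2 .\tag{19}$$

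The theoretical error comes mainly from the chromomagnetic and Darwin terms, treated as in the list below. No parameter has been fitted to the charm decay data.

For the $B$ meson, Eqs. (8) and (17) give $X=18.28-0.29=17.99\ {\rm GeV}^2$. We assess its uncertainty as follows. As in Eq. (2), the entries for uncalculated terms are estimates and not bounds.

- The mass $\bar m_b=4.183\pm0.007$ GeV [20] contributes 0.33%. The error of $\alpha_s$ contributes less than 0.1%.

- The scale variation shown above changes $C$ by 0.35%, and the third-order term at $\mu=\bar m$ is 0.2%. Since Eq. (17) results from a cancellation, we assign the larger value 0.5%, the size of the second-order term.

- Charm quark loops are not contained in Eq. (17). For a gluon of virtuality $Q$ they shift the coupling $a$ by $a^2\int_0^1dx\,x(1-x)\ln[1+x(1-x)Q^2/m_c^2]$, which is less than $0.2a^2$ for $Q\le\bar m_b$. The one-loop coefficient in the pole scheme is $-2.06$, so we expect an effect of up to $0.4a^2$. The known charm loop in the mass relation [17] adds $0.15a^2$ in magnitude. We assign 0.4%.

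- The error of $\mu_G^2$ contributes 0.28%. The radiative correction to its coefficient is about a quarter in the total width [22]. We allow 30% here, which contributes 0.48%.

- The Darwin term contributes 0.18%.

- The remaining power corrections include annihilation with a hard gluon and operators of dimension seven. Barring cancellations, Eq. (19) limits them to about $0.2\ {\rm GeV}^2$ at the charm mass. They fall at least as $1/m$, which leaves $0.06\ {\rm GeV}^2$, or 0.33%.

Adding these and the error of $A_{\rm ew}$ in quadrature, we obtain

$$\Gamma(B\to X_u\ell\nu)=44.4\,(1\pm0.010)\;\frac{(\bar E/{\rm GeV})^3}{(1+\sigma^2/\bar E^2)^6}\;|V_{ub}|^2\ {\rm ps}^{-1}.\tag{20}$$

The gain over Eq. (2) does not rest on a better mass input. With the 18 MeV mass error used in Ref. [7], our total would be 1.3%. Equation (20) applies to charged and neutral $B$ mesons separately, each with its own moments. In terms of the branching ratio and the lifetime,

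$$|V_{ub}|=0.1501\,(1\pm0.005)\left[\frac{Br(B\to X_u\ell\nu)}{\tau_B/{\rm ps}}\right]^{1/2}\frac{(1+\sigma^2/\bar E^2)^3}{(\bar E/{\rm GeV})^{3/2}} .\tag{21}$$

To summarize, the total charmless semileptonic width is fixed by the mean and the variance of the neutrino energy, together with a quantity close to $\bar m_b^2-\mu_G^2$. The relation is free of the kinetic term and of leading weak annihilation, and its QCD corrections are small through third order. Its estimated theoretical error, which includes the $1/m_b^3$ terms, is smaller by a factor of 2.7 than that of Eq. (2), which does not.

Unlike Eq. (2), our formula needs two measured numbers in addition to the branching ratio. To our knowledge they have not been published for $B\to X_u\ell\nu$, so we quote no new value of $|V_{ub}|$. The Born spectrum indicates what the measurement requires:

- The moments enter as $\delta|V_{ub}|/|V_{ub}|=-2.1\,\delta\bar E/\bar E+0.6\,\delta\sigma/\sigma$. An error of 7 MeV in $\bar E$ costs 1%, so the calibration of the neutrino energy is important.

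- The average of $w^2$ is $55/14$. Without background, the statistical error is therefore twice that of simple event counting.

- Events with charged lepton energy below $xm/2$ contribute $-5x^4+12x^5-6x^6$ to the rate weighted with $w$. For a cut at 1 GeV this is $-3\%$, compared with 12% of the unweighted rate. The region populated by $b\to c$ decays must still be included, as it is in Eq. (1).

On the theoretical side, the charm loop and the $O(\alpha_s)$ chromomagnetic term can be calculated with existing methods, the latter from the structure functions of Ref. [22]. This would remove two of the three largest entries in the error estimate.
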